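\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_Q}

\begin{document}

\title{A short existence proof for a non-isothermal model\\ of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
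\noindent
Feireisl, Rocca and Schimperna proposed a system for the \emph{velocity} $\ub$, the
\emph{director} $\db$ and the \emph{absolute temperature} $\teta$ of a nematic liquid crystal,
together with a global existence theorem for weak solutions with large data in three dimensions.
We give a simpler proof of that theorem. The only approximation parameter is a time step. Each
step is a compact perturbation of three decoupled linear elliptic problems, and a single
inequality gives both its solvability and the basic uniform bounds. The work of the elastic
stress, which is merely bounded in $L^1$, is handled by renormalizing
$\teta+\eps\sqrt{1+|\nabla\db|^2}$ in place of $\teta$.
\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like an ordinary fluid, while its rod-shaped molecules remain
locally aligned. Their mean orientation is described by a vector field $\db$, the
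\emph{director}. The flow distorts the director, the distortion exerts a stress on the flow, and
the work of this stress can either heat or cool the material.

Lin and Liu \cite{LL} studied an isothermal simplification of the Ericksen--Leslie theory in which
the constraint $|\db|=1$ is penalized. Feireisl, Rocca and Schimperna \cite{FRS} added the
temperature. Following Feireisl and M\'alek \cite{FM} and Bul\'\i\v cek, Feireisl and M\'alek
\cite{BFM}, they defined weak solutions through the local balance of total energy and an
inequality for the temperature. Their construction has two levels, a Faedo--Galerkin scheme and a
regularization of the convective terms. It uses quasilinear parabolic theory, a local fixed point
and its continuation, and the recovery of an energy equality between the two limits. Related
models, with different couplings, were later treated in \cite{FFRS,LX,DLW}. We know of no other
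proof of the theorem of \cite{FRS}.

Our aim is to prove this theorem with one limit passage and with linear elliptic theory as the only
regularity input. We use the implicit Euler scheme. Since the stationary problem is subcritical,
the velocity times a cut-off is a legitimate test function, and the convective terms need no
regularization. For the Navier--Stokes equations this was exploited by Berselli and Spirito
\cite{BS} and by Berselli \cite{Be}. We return the kinetic energy dissipated by the scheme to the
heat equation, a device known from numerical gas dynamics, see \cite{HGLT}. We also average the
viscous heating over small cells, which keeps the temperature in $W^{1,2}$. The \emph{a priori}
bounds are discrete versions of those in \cite{FRS}, and the estimate of $\nabla\teta$ goes back to
Boccardo and Gallou\"et \cite{BG}. All of them are proved below.

One point needs more than these bounds. The inequality for the temperature contains the term
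$\lambda(\teta)(\nabla\db\odot\nabla\db):\nabla\ub$. It has no sign, and its two factors are only
known to converge weakly in $L^2$. The appeal to convexity at the end of \cite{FRS} (arXiv
version) accounts for the viscous heating, but does not address this product. We treat it with a
test function that is small wherever $|\nabla\db|$ is large. The idea is adapted from Pierre
\cite{Pi}, who obtained supersolutions of reaction--diffusion systems by truncating one unknown
plus a small multiple of the others.

Section \ref{sec:model} recalls the model, and Section \ref{sec:main} states the theorem and the
standard tools we use. Section \ref{sec:bounds} contains the estimates for the time-discrete
problem. In Section \ref{sec:approx} we solve this problem and let the time step tend to zero.

\section{Mathematical model}
\label{sec:model}

Let $\Omega\subset\RR^3$ be a bounded domain, $T>0$, and $Q=(0,T)\times\Omega$. For unit density
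and no external force, the system of \cite{FRS} is
\begin{align}
&\dive\ub=0,\qquad \partial_t\ub+\dive(\ub\otimes\ub)=\dive\bT,\label{mom}\\
&\partial_t\db+\ub\cdot\nabla\db+\partial W(\db)=\Delta\db,\label{dir}\\
&\partial_t\teta+\dive(\teta\ub)+\dive\qb=\bS:\nabla\ub-\lambda(\teta)\bM:\nabla\ub.\label{heat}
\end{align}
Here $\bM=\nabla\db\odot\nabla\db$ has entries $\partial_i\db\cdot\partial_j\db$, and
\begin{equation}\label{const}
\begin{aligned}
\bT&=\bS-\lambda(\teta)\bM-p\bI, &\quad \bS&=\mu(\teta)(\nabla\ub+\nabla^t\ub),\\
\qb&=-\bK(\teta,\db)\nabla\teta, &
\bK(\teta,\db)&=\kappa(\teta)\bI+(\kappa_{||}-\kappa_\bot)(\teta)\,\db\otimes\db.
\end{aligned}
\end{equation}

\subsection{Boundary conditions}

The fluid slips freely along a thermally insulated wall, which exerts no anchoring on the director:
\[
\ub\cdot\nb=0,\qquad (\bT\nb)\times\nb=0,\qquad \qb\cdot\nb=0,\qquad \partial_\nb\db=0
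\qquad\text{on }\partial\Omega.
\]
Accordingly, we use the spaces
\begin{align*}
V&=\{\vb\in W^{1,2}(\Omega;\RR^3):\ \dive\vb=0,\ \vb\cdot\nb|_{\partial\Omega}=0\},\\
W^{2,r}_n&=\{\psi\in W^{2,r}(\Omega):\ \partial_\nb\psi|_{\partial\Omega}=0\},
\end{align*}
the latter also for vector-valued functions. Recall that $\io\ub\cdot\nabla\psi=0$ for $\ub\in V$
and $\psi\in W^{1,6/5}(\Omega)$.

\subsection{Energy, entropy}

The total energy and the thermal part of the entropy are
\[
E=\tfrac12|\ub|^2+\teta,\qquad \Lambda(\teta)=\int_1^\teta\frac{{\rm d}s}{\lambda(s)}.
\]
The elastic work cancels in the balance of $E$. It also cancels in the integrated balance of
$\Lambda(\teta)-\frac12|\nabla\db|^2$, because
\begin{equation}\label{ident}
\io(\ub\cdot\nabla\db)\cdot\Delta\db=-\io\bM:\nabla\ub
\qquad\text{for }\ub\in V,\ \db\in W^{2,5/2}_n.
\end{equation}
Indeed, the field $\bM\ub-\frac12|\nabla\db|^2\ub$ belongs to $W^{1,1}(\Omega)$, has zero normal
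trace, and has divergence $(\ub\cdot\nabla\db)\cdot\Delta\db+\bM:\nabla\ub$.

\section{Main results}
\label{sec:main}

\subsection{Weak formulation}

As in \cite{FRS}, a \emph{weak solution} is a triple $(\ub,\db,\teta)$, with a pressure $p$, that
has the five properties below, where $\bT$, $\bS$, $\qb$ are given by \eqref{const}. For a.a.\ $t$,
\begin{equation}\label{w1}
\io\ub(t)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C^\infty(\overline\Omega).
\end{equation}
For all $\vb\in C_0^\infty([0,T)\times\overline\Omega;\RR^3)$ with
$\vb\cdot\nb|_{\partial\Omega}=0$,
\begin{equation}\label{w2}
\iq\big(\ub\cdot\partial_t\vb+(\ub\otimes\ub-\bT):\nabla\vb\big)=-\io\ub_0\cdot\vb(0).
\end{equation}
The director satisfies
\begin{equation}\label{w3}
\text{\eqref{dir} a.e.\ in }Q,\qquad \partial_\nb\db|_{\partial\Omega}=0,\qquad \db(0)=\db_0.
\end{equation}
For all $\varphi\in C_0^\infty([0,T)\times\overline\Omega)$,
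\begin{equation}\label{w4}
\iq\big(E\,\partial_t\varphi+(E\ub+\qb-\bT\ub)\cdot\nabla\varphi\big)
=-\io\big(\tfrac12|\ub_0|^2+\teta_0\big)\varphi(0).
\end{equation}
Finally, the so-called \emph{entropy inequality} holds:
\begin{equation}\label{w5}
\partial_t\teta+\dive(\teta\ub)+\dive\qb\ge\bS:\nabla\ub-\lambda(\teta)\bM:\nabla\ub
\qquad\text{in }\mathcal D'(Q).
\end{equation}

\subsection{Main existence theorem}

We keep the hypotheses of \cite{FRS}. The potential satisfies
\begin{equation}\label{h1}
W\in C^2(\RR^3),\qquad W\ge0,\qquad \partial W(\db)\cdot\db\ge0\ \text{ for }|\db|\ge D_0,
\end{equation}
with some $D_0>0$. The coefficients belong to $C^1([0,\infty))$ and obey
\begin{gather}
0<\underline\mu\le\mu\le\overline\mu,\qquad
0<\underline\kappa\le\kappa,\ \kappa_{||}-\kappa_\bot\le\overline\kappa,\label{h2}\\
\lambda(0)=0,\qquad\lambda'(0)>0,\qquad\lambda'\ge0,\qquad\lambda\le\overline\lambda.\label{h3}
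\end{gather}

\begin{theorem}\label{thm}
Let $\Omega\subset\RR^3$ be a bounded domain of class $C^{2+\nu}$, $\nu>0$, and assume
\eqref{h1}--\eqref{h3}. Let $\ub_0\in L^2(\Omega;\RR^3)$ be divergence free in the sense of
\eqref{w1}, let $\db_0\in L^\infty\cap W^{1,2}(\Omega;\RR^3)$, and let $\teta_0\in L^1(\Omega)$
with $\operatorname{ess\,inf}\teta_0>0$. Then there is a weak solution such that
\begin{gather*}
\ub\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}),\qquad p\in L^{5/3}(Q),\\
\db\in L^\infty(Q)\cap L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2}),\\
\teta\in L^\infty(0,T;L^1)\cap L^r(0,T;W^{1,r})\ \text{ for }1\le r<5/4,\qquad
\teta>0\ \text{ a.e.\ in }Q.
\end{gather*}
\end{theorem}

Besides the Lax--Milgram lemma and Sobolev embeddings, the proof uses four standard facts.

\begin{itemize}
\item[(a)] \emph{The Neumann problem} \cite[Section 2.4]{Gr}. For $1<r<\infty$ and $a>0$, the
operator $a-\Delta$ is an isomorphism of $W^{2,r}_n$ onto $L^r(\Omega)$. For $a=0$ this holds
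between the subspaces of functions with zero mean. We write $\mathcal Nf$ for the zero-mean
solution in $W^{2,r}_n$ of $\Delta\psi=f-|\Omega|^{-1}\io f$.

\item[(b)] \emph{The inequalities of Korn \cite{DL} and Gagliardo--Nirenberg \cite{Ni}}:
\[
\|\vb\|_{W^{1,2}}\le C\big(\|\nabla\vb+\nabla^t\vb\|_{L^2}+\|\vb\|_{L^2}\big),\qquad
\|\nabla\db\|_{L^4}^2\le C\|\db\|_{L^\infty}\|\db\|_{W^{2,2}}.
\]

\item[(c)] \emph{Schaefer's theorem} \cite[Theorem 11.3]{GT}. A continuous compact map
$\mathcal T$ of a Banach space into itself has a fixed point if the solutions of
$y=\sigma\mathcal T(y)$, $0\le\sigma\le1$, form a bounded set.

\item[(d)] \emph{The discrete Aubin--Lions lemma} \cite[Theorem 1]{DJ}, in the following special
case. Let $\tau=T/N\to0$, and let $y_\tau$ be constant in time on each interval
$((k-1)\tau,k\tau]$. If $y_\tau$ is bounded in $L^1(0,T;W^{1,1})$ and
$(y_\tau-y_\tau(\cdot-\tau))/\tau$ is bounded in $L^1(\tau,T;W^{-3,2})$, then $y_\tau$ is
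relatively compact in $L^1(Q)$.
\end{itemize}

\section{A priori bounds}
\label{sec:bounds}

Set $\lambda(s)=0$ for $s<0$, $A=2/\lambda(1)$, and $D=\max\{D_0,\|\db_0\|_{L^\infty}\}$. By
\eqref{h3}, $\Lambda$ is concave and increasing, $\Lambda(0+)=-\infty$, and
$\Lambda(s)\le s/\lambda(1)$. Moreover, for $s>0$,
\begin{equation}\label{Lam}
As-\Lambda(s)\ge\max\{s/\lambda(1),|\Lambda(s)|\},\qquad s\le C(1+s)\lambda(s).
\end{equation}

Fix a time step $\tau=T/N$. Split $\Omega$ into finitely many cells of positive measure and
diameter at most $\tau$, and let $J$ replace a function by its mean value on each cell. The
operator $J$ has finite rank, is symmetric, preserves positivity, constants and integrals, and is a
contraction in $L^1$ and in $L^\infty$. For smooth $\varphi$ we have
$\|J\varphi-\varphi\|_{L^\infty}\le C(\varphi)\tau$. Hence $Jf\to f$ in $L^1$ as $\tau\to0$, for
every $f\in L^1$.

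\subsection{One time step}

Call a triple $(\ub_-,\db_-,\teta_-)\in L^2\times W^{1,2}\times L^2$ \emph{admissible} if $\ub_-$
satisfies \eqref{w1}, $|\db_-|\le D$, $\teta_->0$ a.e., and $\Lambda(\teta_-)\in L^1(\Omega)$. For
any quantity $y$, let $y_-$ be its value at this triple, and put $\delta y=(y-y_-)/\tau$.

Given an admissible triple and $\sigma\in[0,1]$, we look for
\[
(\ub,\db,\teta)\in X=V\times W^{2,5/2}_n\times W^{1,2}(\Omega)
\]
such that, for all $\vb\in V$ and $\psi\in W^{1,2}(\Omega)$,
\begin{align}
\io(\delta\ub\cdot\vb+\bS:\nabla\vb)&=\sigma\io\big(\ub\otimes\ub+\lambda(\teta)\bM\big):\nabla\vb,
\label{s1}\\
\delta\db-\Delta\db&=-\sigma\big(\ub\cdot\nabla\db+\partial W(\db)\big),\label{s2}\\
\io(\psi\,\delta\teta-\qb\cdot\nabla\psi)
&=\sigma\io\big(Jg-\lambda(\teta)\bM:\nabla\ub-\ub\cdot\nabla\teta\big)\psi.\label{s3}
\end{align}
In all discrete equations, $\bM=\nabla\db\odot\nabla\db$ and
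\[
\bS=\mu(\teta_-)(\nabla\ub+\nabla^t\ub),\qquad \qb=-\bK(\teta_-,\db_-)\nabla\teta,\qquad
g=\bS:\nabla\ub+\tfrac\tau2|\delta\ub|^2\ge0.
\]
Since $\ub\in L^6$ and $\nabla\db\in L^{15}$, the bracket on the right of \eqref{s3} lies in
$L^{3/2}$. The scheme itself is the case $\sigma=1$; the other values serve in the fixed point
argument.

\begin{lemma}\label{lem:est}
Every solution of \eqref{s1}--\eqref{s3} is admissible and satisfies
\begin{equation}\label{main}
\delta\io\Big(AE-\Lambda(\teta)+\tfrac12|\nabla\db|^2\Big)
+\io\Big(\frac{g}{\overline\lambda}+\tfrac12|\Delta\db|^2+\tfrac\tau2|\nabla\delta\db|^2\Big)\le C_W,
\end{equation}
where $C_W=\frac12|\Omega|\max_{|\xi|\le D}|\partial W(\xi)|^2$.
\end{lemma}

\begin{proof}
\emph{Director.} Multiply \eqref{s2} by $\chi\db$, where $\chi=(|\db|^2-D^2)^+$, and integrate.
The convective term gives $\frac\sigma4\io\ub\cdot\nabla\chi^2=0$. The terms with $-\Delta\db$ and
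$\partial W$ are non-negative, so $\io\chi\,\db\cdot\delta\db\le0$. As $\db\cdot\delta\db>0$
wherever $|\db|>D$, it follows that $|\db|\le D$. Next multiply \eqref{s2} by $-\Delta\db$. By
\eqref{ident} and Young's inequality,
\begin{equation}\label{e1}
\delta\io\tfrac12|\nabla\db|^2+\io\Big(\tfrac12|\Delta\db|^2+\tfrac\tau2|\nabla\delta\db|^2\Big)
\le C_W-\sigma\io\bM:\nabla\ub.
\end{equation}

\emph{Energy.} Adding \eqref{s1} with $\vb=\ub$ to \eqref{s3} with $\psi=1$ gives
\begin{equation}\label{e2}
\delta\io E+(1-\sigma)\io g=0.
\end{equation}

\emph{Entropy.} Take $\psi=\min\{\teta,0\}$ in \eqref{s3}. The convective term vanishes,
$\lambda(\teta)\psi=0$, and $\psi Jg\le0$. Thus $\io\psi^2\le\tau\io\psi\,\delta\teta\le0$, that is,
$\teta\ge0$. Now let $b\in C^1([0,\infty))$ be non-increasing, with $b$ and $b'$ bounded. The
choice $\psi=b(\teta)$ yields
\begin{equation}\label{ren}
\io b(\teta)\,\delta\teta\ge\underline\kappa\io|b'(\teta)||\nabla\teta|^2
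+\sigma\io b(\teta)\big(Jg-\lambda(\teta)\bM:\nabla\ub\big).
\end{equation}
Drop the gradient term. By uniform approximation we may then take $b=1/(\lambda+\eps)$,
$\eps>0$, and obtain
\[
\io\frac{\delta\teta}{\lambda(\teta)+\eps}\ge\frac{\sigma}{\overline\lambda+\eps}\io g
-\sigma\io\frac{\lambda(\teta)}{\lambda(\teta)+\eps}\,\bM:\nabla\ub.
\]
Together with \eqref{Lam}, this bounds $\io\teta_-/(\lambda(\teta)+\eps)$ independently of $\eps$.
By monotone convergence, $\teta>0$ a.e.\ and $\teta_-/\lambda(\teta)\in L^1$, so we may let
$\eps\to0$. Concavity gives $\delta\Lambda(\teta)\ge\delta\teta/\lambda(\teta)$. Since also
$\Lambda(\teta)\le\teta/\lambda(1)$, we conclude that $\Lambda(\teta)\in L^1$ and
\begin{equation}\label{e3}
-\delta\io\Lambda(\teta)+\frac\sigma{\overline\lambda}\io g\le\sigma\io\bM:\nabla\ub.
\end{equation}
The sum of \eqref{e1}, $A$ times \eqref{e2}, and \eqref{e3} implies \eqref{main}, because
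$A\ge1/\overline\lambda$.
\end{proof}

\subsection{Bounds independent of the time step}
\label{sec:unif}

The triple $(\ub^0,\db^0,\teta^0)=(\ub_0,\db_0,J\teta_0)$ is admissible. A \emph{discrete solution}
is a sequence $(\ub^k,\db^k,\teta^k)$, $1\le k\le N$, each term of which solves
\eqref{s1}--\eqref{s3} with $\sigma=1$ and with the preceding term as datum. We regard it as a
function of time, equal to the $k$-th term on $((k-1)\tau,k\tau]$ for $0\le k\le N$. Thus
$y_-(t)=y(t-\tau)$. In this subsection, ``bounded'' means bounded independently of $\tau$.

We sum \eqref{main} over the steps. The initial term is bounded, since $\io J\teta_0=\io\teta_0$
and $J\teta_0\ge\operatorname{ess\,inf}\teta_0$. By \eqref{Lam}, (a) and (b), we obtain the bounds
\begin{equation}\label{b1}
\begin{gathered}
\ub\ \text{ in }L^\infty(0,T;L^2)\cap L^2(0,T;V)\subset L^{10/3}(Q),\\
\db\ \text{ in }L^\infty(Q)\cap L^\infty(0,T;W^{1,2})\cap L^2(0,T;W^{2,2}_n),\qquad
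\nabla\db\ \text{ in }L^4(Q),\\
\teta,\ \Lambda(\teta)\ \text{ in }L^\infty(0,T;L^1),\qquad
g,\ \tau|\nabla\delta\db|^2,\ \bM:\nabla\ub\ \text{ in }L^1(Q).
\end{gathered}
\end{equation}

For the temperature, take $b(s)=(1+s)^{-\alpha}$, $0<\alpha<1$, in \eqref{ren}. By concavity, the
left-hand side is at most $\delta\io(1+\teta)^{1-\alpha}/(1-\alpha)$. Summation and \eqref{b1} give
\begin{equation}\label{b2}
\iq\frac{|\nabla\teta|^2}{(1+\teta)^{1+\alpha}}\le C(\alpha).
\end{equation}
Hence $(1+\teta)^{(1-\alpha)/2}$ is bounded in $L^2(0,T;W^{1,2})\subset L^2(0,T;L^6)$. The
inequalities of H\"older and Young give, for $1\le r<2$,
\begin{align*}
\io(1+\teta)^{5/3-\alpha}&\le\|(1+\teta)^{(1-\alpha)/2}\|_{L^6}^2\,\|1+\teta\|_{L^1}^{2/3},\\
|\nabla\teta|^r&\le\frac{|\nabla\teta|^2}{(1+\teta)^{1+\alpha}}+(1+\teta)^{(1+\alpha)r/(2-r)}.
\end{align*}
Taking $\alpha$ small, we find that
\begin{equation}\label{b3}
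\teta\text{ is bounded in }L^s(Q),\ s<5/3,\qquad
\nabla\teta,\ \qb\text{ are bounded in }L^r(Q),\ r<5/4.
\end{equation}

It remains to introduce the pressure. At each step
$\bG=\bS-\lambda(\teta)\bM-\ub\otimes\ub\in L^2(\Omega)$, and we define $p\in L^2(\Omega)$ by
\[
\io pf=\io\bG:\nabla^2\mathcal Nf\qquad\text{for all }f\in L^2(\Omega).
\]
By (a) with $r=5/2$, we have $\|p\|_{L^{5/3}}\le C\|\bG\|_{L^{5/3}}$. Therefore
\begin{equation}\label{b4}
p\ \text{ and }\ \bT=\bS-\lambda(\teta)\bM-p\bI\ \text{ are bounded in }L^{5/3}(Q).
\end{equation}
If $\vb\in W^{1,2}$ and $\vb\cdot\nb|_{\partial\Omega}=0$, then
$\vb-\nabla\mathcal N\dive\vb\in V$. We use this field in \eqref{s1}. As $\delta\ub$ is orthogonal
to gradients, we get
\begin{equation}\label{s1p}
\io\big(\delta\ub\cdot\vb+(\bT-\ub\otimes\ub):\nabla\vb\big)=0\qquad\text{for all such }\vb.
\end{equation}

\section{Approximations}
\label{sec:approx}

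\begin{lemma}\label{lem:ex}
For every admissible datum, problem \eqref{s1}--\eqref{s3} with $\sigma=1$ has a solution in $X$.
\end{lemma}

\begin{proof}
Write the problem as $Lx=x_-/\tau+\sigma R(x)$ in $Y=V^*\times L^{5/2}\times(W^{1,2})^*$, where
$x=(\ub,\db,\teta)$ and $\sigma R(x)$ collects the right-hand sides. The operator $L$ is linear and
decoupled. It is an isomorphism of $X$ onto $Y$ by the Lax--Milgram lemma, Korn's inequality and
(a).

The map $R:X\to Y$ is continuous and compact. Indeed, its first two components are continuous on
$L^5\times W^{1,5}\times L^2$, into which $X$ embeds compactly. The third maps $X$ continuously
into $L^{3/2}$ and is bounded on bounded sets, and $L^{3/2}$ embeds compactly into $(W^{1,2})^*$.

By (c), applied to $y=x-L^{-1}x_-/\tau$, it suffices to bound the solutions in $X$ uniformly in
$\sigma$. Inequality \eqref{main} bounds $\ub$ in $V$, $\db$ in $W^{2,2}$, and $g$ in $L^1$. Then
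$\ub\cdot\nabla\db$ is bounded in $L^3$, so \eqref{s2} and (a) bound $\db$ in $W^{2,5/2}$. Thus
$Jg-\lambda(\teta)\bM:\nabla\ub$ is bounded in $L^{3/2}$, and \eqref{s3} with $\psi=\teta$ bounds
$\teta$ in $W^{1,2}$.
\end{proof}

By Lemmas \ref{lem:est} and \ref{lem:ex}, a discrete solution $(\ub_\tau,\db_\tau,\teta_\tau)$
exists for every $\tau=T/N$.

\subsection{Passage to the limit as $\tau\to0$}

By \eqref{s2} and \eqref{b1}, $\delta\db_\tau$ is bounded in $L^{5/3}(Q)$. The product
$\teta_\tau\ub_\tau$ is bounded in $L^1(Q)$ by \eqref{b1} and \eqref{b3}. Thus, by \eqref{s1p} and
\eqref{s3}, each of $\delta\ub_\tau$, $\delta\db_\tau$, $\delta\nabla\db_\tau$, $\delta\teta_\tau$
is a sum of functions bounded in $L^1(Q)$ and of first space derivatives of such functions. All
four are therefore bounded in $L^1(0,T;W^{-3,2})$. By (d), along a subsequence,
\[
(\ub_\tau,\db_\tau,\nabla\db_\tau,\teta_\tau)\to(\ub,\db,\nabla\db,\teta)
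\qquad\text{in }L^1(Q)\text{ and a.e.}
\]
Since translations are continuous in $L^1$, the delayed functions $(\db_\tau)_-$ and
$(\teta_\tau)_-$ have the same limits in $L^1(Q)$. Passing to a further subsequence, we deduce from
Subsection \ref{sec:unif} that
\begin{gather*}
\ub_\tau\to\ub,\ \ \nabla\db_\tau\to\nabla\db\ \text{ in }L^3(Q),\qquad
\teta_\tau\to\teta\ \text{ in }L^{3/2}(Q),\\
\nabla\ub_\tau\rightharpoonup\nabla\ub,\ \ \nabla^2\db_\tau\rightharpoonup\nabla^2\db
\ \text{ in }L^2(Q),\qquad
p_\tau\rightharpoonup p,\ \ \bT_\tau\rightharpoonup\bT\ \text{ in }L^{5/3}(Q),\\
\nabla\teta_\tau\rightharpoonup\nabla\teta,\ \ \qb_\tau\rightharpoonup\qb
\ \text{ in }L^r(Q),\quad 1<r<5/4.
\end{gather*}
Here $\bT$ and $\qb$ obey \eqref{const}, because the coefficients are bounded and converge in
measure. The limit inherits the bounds, so it has the regularity stated in Theorem \ref{thm}. In
particular, Fatou's lemma gives $\Lambda(\teta)\in L^1(Q)$, whence $\teta>0$ a.e.

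Time differences are handled by summation by parts. Suppose that $y_\tau\to y$ in $L^1(Q)$ and
$y_\tau^0\to y_0$ in $L^1(\Omega)$. Let $\varphi\in C_0^\infty([0,T)\times\overline\Omega)$ be
extended by zero to $t\ge T$. Then
\begin{equation}\label{sbp}
\iq\varphi\,\delta y_\tau
=-\iq y_\tau\frac{\varphi(\cdot+\tau)-\varphi}{\tau}-\frac1\tau\int_0^\tau\!\!\io y^0_\tau\varphi
\ \longrightarrow\ -\iq y\,\partial_t\varphi-\io y_0\varphi(0).
\end{equation}
Now \eqref{w1} is clear, and \eqref{w2} follows from \eqref{s1p}. By \eqref{sbp},
$\delta\db_\tau\rightharpoonup\partial_t\db$ in $L^{5/3}(Q)$ and $\db(0)=\db_0$. As
$L^2(0,T;W^{2,2}_n)$ is weakly closed, \eqref{s2} gives \eqref{w3}.

For the total energy, add \eqref{s1p} with $\vb=\varphi\ub_\tau$ to \eqref{s3} with $\psi=\varphi$.
We have $\ub_\tau\cdot\delta\ub_\tau=\frac12\delta|\ub_\tau|^2+\frac\tau2|\delta\ub_\tau|^2$, and
the elastic work cancels. Hence
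\[
\iq\Big(\varphi\,\delta E_\tau-(E_\tau\ub_\tau+\qb_\tau-\bT_\tau\ub_\tau)\cdot\nabla\varphi\Big)
=\iq g_\tau(J\varphi-\varphi).
\]
The right-hand side is $O(\tau)$ by \eqref{b1}. The convergences above and \eqref{sbp} yield
\eqref{w4}.

\subsection{The entropy inequality}

Fix $0\le\varphi\in\mathcal D(Q)$ and $0<\eps\le1$. We first work with the discrete solution and
omit the index $\tau$. Constants may depend on $\varphi$, but not on $\tau$ or $\eps$. Put
\[
m=\sqrt{1+|\nabla\db|^2},\qquad z=\teta+\eps m,\qquad H(z)=\frac{z}{1+\eps z},\qquad
\psi=\varphi H'(z).
\]
Then $0<H'(z)=(1+\eps z)^{-2}\le1$ and $0<-H''(z)\le2/(1+\teta)$. Also
$|\nabla m|\le|\nabla^2\db|$. By \eqref{b1} and \eqref{b2},
\begin{equation}\label{psi}
\|\psi\|_{L^\infty(Q)}+\|\nabla m\|_{L^2(Q)}+\|H''(z)\nabla\teta\|_{L^2(Q)}
+\|\nabla\psi\|_{L^2(Q)}\le C.
\end{equation}

We claim that
\begin{equation}\label{dm}
-\iq\psi\,\delta m\le C.
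\end{equation}
Let $\bB=\nabla\db/m$, so that $|\bB|\le1$ and $|\nabla\bB|\le C|\nabla^2\db|$. The Hessian of
$\xi\mapsto\sqrt{1+|\xi|^2}$ is at most the identity, so Taylor's formula gives
\[
-\delta m\le-\bB:\nabla\delta\db+\tfrac\tau2|\nabla\delta\db|^2.
\]
The last term is bounded in $L^1(Q)$. At each step $\ub\cdot\nabla\db\in W^{1,3/2}(\Omega)$, so
\eqref{s2} and integration by parts give
\[
-\iq\psi\,\bB:\nabla\delta\db
=\iq\dive(\psi\bB)\cdot\big(\Delta\db-\partial W(\db)\big)+\iq\psi\,\bB:\nabla(\ub\cdot\nabla\db).
\]
In the first integral on the right, both factors are bounded in $L^2(Q)$. In the second,
$|\nabla(\ub\cdot\nabla\db)|\le|\nabla\ub||\nabla\db|+|\ub||\nabla^2\db|$ is bounded in $L^1(Q)$.
This proves \eqref{dm}.

Now test \eqref{s3} with $\psi$ and write $\teta=z-\eps m$. The concavity of $H$, the sign
$\qb\cdot\nabla\teta\le0$, and \eqref{psi}, \eqref{dm} give
\begin{align*}
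\iq\psi\,\delta\teta&=\iq\psi\,\delta z-\eps\iq\psi\,\delta m\le\iq\varphi\,\delta H(z)+C\eps,\\
\iq\psi\,\ub\cdot\nabla\teta&=\iq\varphi\,\ub\cdot\nabla H(z)-\eps\iq\psi\,\ub\cdot\nabla m
\le-\iq H(z)\,\ub\cdot\nabla\varphi+C\eps,\\
-\iq\qb\cdot\nabla\psi
&=-\iq H'(z)\,\qb\cdot\nabla\varphi-\iq\varphi H''(z)\,\qb\cdot(\nabla\teta+\eps\nabla m)\\
&\le-\iq H'(z)\,\qb\cdot\nabla\varphi+C\eps.
\end{align*}
Since $J$ is symmetric and $g\ge\bS:\nabla\ub$, we obtain, restoring the index,
\begin{multline}\label{key}
\iq\Big(\varphi\,\delta H(z_\tau)-\big(H(z_\tau)\ub_\tau+H'(z_\tau)\qb_\tau\big)\cdot\nabla\varphi\Big)
+C\eps\\
\ge\iq(J\psi_\tau)\,\bS_\tau:\nabla\ub_\tau-\iq\psi_\tau\lambda(\teta_\tau)\bM_\tau:\nabla\ub_\tau.
\end{multline}

Let $\tau\to0$ with $\eps$ fixed. From now on $m$, $z$, $\psi$ are formed from the limit
$(\db,\teta)$. The functions $H(z_\tau)$ and $H'(z_\tau)$ are bounded and converge a.e., which
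together with \eqref{sbp} settles the left-hand side. For the elastic work, observe that
\[
H'(z_\tau)|\bM_\tau|\le\frac{m_\tau^2}{(1+\eps^2m_\tau)^2}\le\eps^{-4}.
\]
Thus $\psi_\tau\lambda(\teta_\tau)\bM_\tau$ converges \emph{strongly} in $L^2(Q)$, and the last
integral in \eqref{key} converges. Finally,
\[
(J\psi_\tau)\,\bS_\tau:\nabla\ub_\tau=\big|a_\tau(\nabla\ub_\tau+\nabla^t\ub_\tau)\big|^2,
\qquad a_\tau=\Big(\tfrac12\mu\big((\teta_\tau)_-\big)J\psi_\tau\Big)^{1/2}.
\]
The functions $a_\tau$ are bounded and converge in measure, because $J\psi_\tau\to\psi$ in
$L^1(Q)$. By the weak lower semicontinuity of the $L^2$ norm, \eqref{key} becomes
\begin{multline*}
-\iq\Big(H(z)\,\partial_t\varphi+\big(H(z)\ub+H'(z)\qb\big)\cdot\nabla\varphi\Big)+C\eps\\
\ge\iq\varphi H'(z)\big(\bS-\lambda(\teta)\bM\big):\nabla\ub.
\end{multline*}

As $\eps\to0$, we have $H(z)\to\teta$ and $H'(z)\to1$ a.e., with $0\le H(z)\le\teta+m$ and
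$0\le H'(z)\le1$. The functions $(\teta+m)(1+|\ub|)$, $\qb$ and
$(\bS-\lambda(\teta)\bM):\nabla\ub$ are integrable over $Q$. Dominated convergence gives
\eqref{w5}, and Theorem \ref{thm} is proved. \qed

\end{document}
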